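# Unstable and Time-Periodic Fronts for Generalized Korteweg–de Vries–Burgers Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study oscillatory traveling fronts of $u_t+u_{xxx}-\alpha u_{xx}+g(u)_x=0$ with convex flux $g$. If the inviscid equation has an unstable solitary wave, then for an open set of end states the front has at least a constant times $1/\alpha$ unstable eigenvalues as $\alpha\to0$. The same happens for certain fluxes all of whose solitary waves are stable. For analytic fluxes, instability at one viscosity forces a bifurcation to fronts that are periodic in time, with no further spectral hypothesis. In particular, $u_t+u_{xxx}+u^pu_x=\alpha u_{xx}$ has time-periodic fronts for every $p>4$ and $\alpha>0$. The small viscosity results follow from a general principle: unless the front has many unstable eigenvalues, an average of the Floquet exponents of its wave train extends holomorphically to the right half plane.

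## 1. Introduction

We consider the scalar conservation law with viscosity and dispersion
$$u_t+u_{xxx}-\alpha u_{xx}+g(u)_x=0,\qquad \alpha>0,\quad g''>0. \tag{1.1}$$
A *front* is a solution $\phi(x-ct)$ with limits $\phi_->\phi_+$ at $\mp\infty$. It is monotone exactly when $\alpha\ge2\sqrt{g'(\phi_-)-c}$ ([7, Proposition 4.1]). For small $\alpha$ it is an undular bore, that is, a long train of oscillations led by a nearly solitary wave.

Monotone fronts are stable ([11]), and Engler [7] showed how spatial decay of a perturbation turns into decay in time. Recent work treats large perturbations of moderately oscillatory fronts for the quadratic flux ([1], [4]) and monotone fronts for cubic and quartic fluxes ([6]). This paper concerns what can happen when monotonicity is given up.

For $g'(u)=u^p$ and $\phi_+=0$, Pego, Smereka and Weinstein [12] computed unstable fronts when $p$ is large, or when $p\ge4$ and $\alpha$ is small. They also gave evidence for a Hopf bifurcation. Gardner [8] studied the instability of these oscillatory fronts analytically. These two papers are the closest earlier work. We claim no novelty for the idea that an unstable solitary wave destabilizes the bore, nor for instability as such when $p>4$, $\phi_+=0$ and $\alpha$ is small. Hopf theorems for viscous shocks were proved in [15] and [16] under the assumption that a simple pair of eigenvalues crosses the imaginary axis transversally. To our knowledge, no time-periodic front of (1.1) has been shown to exist.

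There are three main results.

- Every convex flux with an unstable solitary wave has fronts with at least a constant times $1/\alpha$ unstable eigenvalues (Theorem 3.1).
- An unstable solitary wave is not necessary. The same conclusion holds for some fluxes, arbitrarily close to $u^5$, whose solitary waves are all stable (Theorem 4.1 and Corollary 4.2).
- For analytic $g$, every unstable front gives rise to time-periodic fronts (Theorem 5.1). These therefore exist for all $p>4$ and all $\alpha>0$.

We also prove the instability for large $p$ at any fixed viscosity (Theorem 3.3). We do not decide the case of the exact power $p=4$, or the stability of the time-periodic fronts.

For small $\alpha$ the front resembles a periodic wave near each point. Instability of these waves does not by itself produce an eigenvalue, since a growing disturbance may be carried along the train and damped elsewhere. This difficulty is familiar from slowly developing flows ([5]). We compute the Evans function only for large real $\lambda$, where its logarithm is approximately $F(\lambda)/\alpha$. If it has few zeros, then $F$ must extend holomorphically to the right half plane. It then suffices to find one singularity of $F$.

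Section 2 proves this principle, and Sections 3 and 4 find real and complex singularities. Section 5 constructs the time-periodic fronts. Appendices A and B contain the facts needed about fronts, solitary waves and periodic waves. Appendix C treats large powers.

Throughout, $C$ and $\kappa$ are positive constants that may change from line to line, and $A\asymp B$ means $\kappa B\le A\le CB$. We write $\mathbf C_+=\{\operatorname{Re}\lambda>0\}$. Standard facts on Evans functions, exponential dichotomies and Fredholm indices can be found in [14].

## 2. A General Instability Criterion

Let $g\in C^3(J)$ and $g''>0$ on an open interval $J$. Each $[a,b]\subset J$ determines a speed $c>g'(a)$ through
$$\int_a^b\big(g(u)-g(a)-c(u-a)\big)\,du=0 .$$
For $\alpha=0$ there is a solitary wave with this speed, background $a$ and maximum $b$. For $\alpha>0$ there is a front with this speed, $\phi_+=a$ and $\phi_-\in(a,b)$. We call these the solitary wave and the front *of* $[a,b]$.

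Map $[a,b]$ affinely to $[0,1]$, pass to the moving frame, rescale $x,t,\alpha$, and set $y=-x$. Then (1.1) becomes $u_t=u_{yyy}+\alpha u_{yy}+f(u)_y$, where $f$ belongs to
$$\mathcal F=\Big\{f\in C^3[0,1]:\ f(0)=0,\ f'(0)=-1,\ \int_0^1f=0,\ f''>0\text{ on }(0,1]\Big\}.$$
Closeness in $\mathcal F$ refers to the $C^3$ norm. Let $m$ be the zero of $f$ in $(0,1)$, and put $P(u)=-2\int_0^uf$ and $h_1=P(m)$. The front solves
$$\phi''+\alpha\phi'+f(\phi)=0,\qquad\phi(-\infty)=0,\quad\phi(\infty)=m. \tag{2.1}$$
Indeed, $h=P(\phi)-\phi'^2$ satisfies $h'=2\alpha\phi'^2$, so the positive branch of the unstable manifold of $0$ stays in $(0,1)$ and tends to $m$. We place $y=0$ at the first point where $\phi=m/2$. Writing $u=\phi+v_y$ and linearizing gives the eigenvalue problem
$$\mathcal A_\alpha v:=v'''+\alpha v''+f'(\phi)v'=\lambda v. \tag{2.2}$$

For real $q$, $\alpha\ge0$ and $\lambda\in\mathbf C_+$, the equation $\mu^3+\alpha\mu^2+q\mu=\lambda$ has one root with positive real part and two with negative real part. Call the first root $\mu_0$ when $q=-1$, and $\mu_m$ when $q=f'(m)$. Let $v$ be the solution of (2.2) with $v\sim e^{\mu_0y}$ at $-\infty$. The Evans function
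$$D_\alpha(\lambda)=\lim_{y\to\infty}e^{-\mu_my}v(y)$$
is holomorphic in $\mathbf C_+$. Its zeros are the unstable eigenvalues, which we count with multiplicity. The front is called *unstable* if there is at least one.

For $\alpha=0$ and $0<h<h_1$, let $\psi_h$ be the periodic solution with $\psi_h'^2=P(\psi_h)-h$ and a maximum at $0$. Let $L(h)$ be its period and $I(h)=\int_0^L\psi_h'^2$. The limiting cases are the solitary wave $\psi_0$ and the constant $\psi_{h_1}=m$, for which $L=2\pi/\sqrt{f'(m)}$. We have $I\asymp h_1-h$.

Let $M(\lambda,h)$ be the monodromy matrix of
$$v'''+f'(\psi_h)v'=\lambda v, \tag{2.3}$$
and let $\tau(\lambda)=\tau(\lambda,h)$ be its trace. We have $\det M=1$, and $M(\lambda)^{-1}$ is similar to $M(-\lambda)$ because $\psi_h$ is even. Hence
$$\det(\zeta-M)=\zeta^3-\tau(\lambda)\zeta^2+\tau(-\lambda)\zeta-1. \tag{2.4}$$
At $\lambda=0$ the functions $1$ and $\psi_h$ are periodic solutions, so (2.4) with $\zeta=1$ vanishes to second order there. Thus
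$$\tau(0)=3,\qquad\tau'(0)=0. \tag{2.5}$$

For large real $\lambda$, write (2.2) or (2.3) as a system for $V=(v,\lambda^{-1/3}v',\lambda^{-2/3}v'')$. Its matrix is $\lambda^{1/3}\Pi+O(1)$, where $\Pi$ is a cyclic permutation matrix, and $e^\Pi$ has positive entries. So there is $\lambda_1$, locally independent of $f$, with the following property. For $\lambda\ge\lambda_1$ and $\alpha\le1$, all propagators over intervals of length at least $\lambda^{-1/3}$ have positive, mutually comparable entries.

In particular, $M$ has a simple dominant eigenvalue $\zeta(\lambda,h)>1$. With $\mu_m$ taken at $\alpha=0$, define
$$F(\lambda)=\int_0^{h_1}\big(\log\zeta(\lambda,h)-\mu_m(\lambda)L(h)\big)\frac{dh}{2I(h)},\qquad\lambda_1\le\lambda\le\lambda_1+1. \tag{2.6}$$
The expression in parentheses is $O(|\log h|)$ near $0$ by Lemma B.1, and $O(\sqrt{h_1-h})$ near $h_1$, so the integral converges. Call $f$ **singular** if $F$ has no holomorphic extension to $\mathbf C_+$.

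**Theorem 2.1.** *If $f$ is singular, there is a disc $\Omega$ with closure in $\mathbf C_+$ such that, for all small $\alpha$, the number $n_\alpha$ of eigenvalues in $\Omega$ satisfies $n_\alpha\asymp1/\alpha$.*

*Proof.* **Step 0.** By (A.1) and Gronwall's inequality, $\alpha\log|D_\alpha|\le C$ on compact subsets of $\mathbf C_+$.

**Step 1.** We show that $\alpha\log D_\alpha\to F$ boundedly on $[\lambda_1,\lambda_1+1]$. For the solution defining $D_\alpha$, the components of $V$ are positive near $-\infty$, hence positive and comparable everywhere. Let $l$ be the positive left eigenvector of the limiting system at $+\infty$. Then
$$(\log l\cdot V)'=\mu_m+O(|\phi-m|),$$
and the analogous relation holds at $-\infty$. By (A.1), $\log|V(0)|=O(1)$, and for $Y>0$
$$\alpha\log D_\alpha=\alpha\log|V(Y/\alpha)|-\mu_mY+O(\alpha+e^{-\kappa Y}).$$

Divide $[0,Y/\alpha]$ into blocks of length $S$. On each block $\log|V|$ changes by $O(S)$. On a block near $Y'/\alpha$ with $Y'>0$, Lemma A.1 shows that $\phi$ approaches a translate of $\psi_{\bar h(Y')}$ as $\alpha\to0$. By comparability, $\log|V|$ then changes by $S\log\zeta/L+O(1)$. The error is independent of $S$ and locally uniform in $Y'>0$. Now let $\alpha\to0$, $S\to\infty$ and $Y\to\infty$, in this order. The substitution $dY'=L\,dh/(2I)$ gives (2.6).

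**Step 2.** Discs with real center and closure in $\mathbf C_+$ exhaust $\mathbf C_+$. Choose such a disc $\Omega\supset[\lambda_1,\lambda_1+1]$ to which $F$ does not extend. Jensen's inequality in a larger disc gives $n_\alpha\le C/\alpha$.

Suppose that $\alpha n_\alpha\to0$ along a sequence. Let $B_\alpha$ be the Blaschke product of $\Omega$ formed with the zeros of $D_\alpha$. Then $H_\alpha=\alpha\log|D_\alpha/B_\alpha|$ is harmonic, symmetric about the real axis, and bounded above by $C$. Also,
$$\alpha\int_{\lambda_1}^{\lambda_1+1}\big|\log|B_\alpha|\big|\,d\lambda\le C\alpha n_\alpha\to0 .$$
Hence $H_\alpha\to F$ in $L^1(\lambda_1,\lambda_1+1)$. By Harnack's inequality, a subsequence converges in $\Omega$ to a symmetric harmonic function $H$ that equals $F$ on this interval. A harmonic conjugate $\tilde H$ can be chosen to vanish on the real axis. Then $H+i\tilde H$ extends $F$, a contradiction. ∎

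## 3. Fluxes with an Unstable Solitary Wave

The stability of a solitary wave $\psi$ with background $a$ is governed by the sign of $\frac d{dc}\int(\psi-a)^2$, taken at fixed $a$ ([2], [13]). Following these papers, we call the wave *unstable* if this derivative is negative and *stable* if it is positive.

For $f\in\mathcal F$, let $\Gamma(f)$ be minus this derivative for $\psi_0$. It is continuous in $f$. For $g'=u^p$ and $a=0$ the integral is a multiple of $c^{2/p-1/2}$, so $\Gamma$ has the sign of $p-4$.

Write $\nu(\lambda)$ for $\mu_0$ at $\alpha=0$, so that $\nu=1+\lambda/2+O(\lambda^2)$. Let $D(\lambda)$ be the Evans function of $\psi_0$, defined by $v\sim e^{\nu y}$ at $-\infty$ and $e^{-\nu y}v\to D$ at $+\infty$. Both functions are holomorphic near $\overline{\mathbf C}_+$, and $D>0$ for $\lambda\ge\lambda_1$.

**Theorem 3.1.** *Let $g\in C^3(J)$ with $g''>0$, and suppose that the solitary wave of some interval in $J$ is unstable. Then there is a nonempty open set of intervals $[a,b]$ whose normalized flux is singular. For each of them and all small $\alpha$, the front has at least $\kappa/\alpha$ eigenvalues with real part at least $\kappa$.*

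*Proof.* **Step 0.** We first reduce to the threshold of instability. On very short intervals the normalized flux is nearly quadratic, so their solitary waves are stable. Among the subintervals of the given interval that have $\Gamma>0$, take a convergent sequence whose lengths tend to the infimum. Let $f_0$ be the normalized flux of the limit interval. No proper subinterval has an unstable solitary wave, and $\Gamma(f_0)=0$ by continuity. It suffices to show that every $f$ near $f_0$ with $\Gamma(f)>0$ is singular.

By Lemma B.2, $D=\lambda^2d(\lambda)$. Moreover, there is a small $\eta\le0.1$ such that, for all $f$ near $f_0$,
$$d'\ge\kappa\ \text{ on }[-\eta,\eta],\qquad d\ge\kappa\ \text{ on }[\eta,\lambda_1+1].$$
Since $d(0)<0$, the function $d$ has a single zero $\lambda_0\in(0,\eta)$, and $\lambda_0\to0$ as $f\to f_0$.

**Step 1.** We claim that $\zeta$ continues as a simple eigenvalue greater than $1$ to $[\lambda_0,\lambda_1+1]\times(0,h_1]$.

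If $\tau(\lambda)>\tau(-\lambda)$, then (2.4) is negative at $\zeta=1$, so it has an odd number of roots in $(1,\infty)$. The product of all three roots is $1$. Hence there is exactly one such root, and it is simple.

Consider the function
$$\tau(\lambda)-\tau(-\lambda)-\big(e^{\nu(\lambda)L}D(\lambda)-e^{\nu(-\lambda)L}D(-\lambda)\big).$$
It is odd, it vanishes to third order at $0$ by (2.5), and it is $O(e^{L/2})$ on $|\lambda|\le\eta$ by Lemma B.1. For $\lambda_0\le\lambda\le\eta$ we have $D(\lambda)\ge0$ and $D(-\lambda)\le-\kappa\lambda^3$. The Schwarz lemma gives
$$\tau(\lambda)-\tau(-\lambda)\ge\lambda^3\big(\kappa e^{0.9L}-Ce^{L/2}\big)>0$$
for $h\le\delta$, where $\delta$ is independent of $f$.

For $\lambda\ge\eta$ and $h\le\delta$, Lemma B.1 gives a simple dominant eigenvalue greater than $1$, after $\delta$ is decreased. For $h\ge\delta$, Lemma B.3 applies once $f$ is close enough to $f_0$. This proves the claim.

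**Step 2.** Fix such an $f$. The bounds stated after (2.6) hold uniformly in a complex neighborhood of each point of $(\lambda_0,\lambda_1+1]$. Thus (2.6) continues $F$ analytically along this interval. For any $\delta'>0$, the contribution of $h\ge\delta'$ is analytic at $\lambda_0$ as well.

Now let $h$ be small and $\lambda$ be near $\lambda_0$. Since $D(-\lambda_0)<0$, the matrix $M(-\lambda)$ has a simple eigenvalue
$$\xi=e^{\nu(-\lambda)L}\big(D(-\lambda)+O(h^{0.6})\big).$$
Thus $1/\xi$ is a root of (2.4), and the other two roots have sum $\tau-1/\xi$ and product $\xi$. The positive one satisfies
$$\log\zeta=\tfrac12\log(-\xi)+\operatorname{arsinh}X,\qquad X=\frac{\tau-1/\xi}{2\sqrt{-\xi}}=EG,$$
where
$$E=e^{\sigma L/2}\asymp h^{-\sigma/2},\qquad\sigma=2\nu(\lambda)-\nu(-\lambda),\qquad G=\frac{D(\lambda)}{2\sqrt{-D(-\lambda)}}+O(h^{0.6}).$$
The error terms are holomorphic in $\lambda$ and may be differentiated. Since $\sigma=1+\frac32\lambda+O(\lambda^2)$, we may assume $1<\sigma(\lambda_0)<1.05$. The term $\frac12\log(-\xi)$ contributes a function analytic at $\lambda_0$.

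**Step 3.** Let $s=\lambda-\lambda_0>0$ be small. We have $X_\lambda=EG_\lambda+O(L)X$ and $X_{\lambda\lambda}=O(L^2)X+O(LE)$, with $G_\lambda\asymp1$. Hence
$$\partial_\lambda^2\operatorname{arsinh}X=-\frac{XE^2G_\lambda^2}{(1+X^2)^{3/2}}+O(L^2+LE).$$
The remainder has an integrable bound in $h$. Since $X\ge-CEh^{0.6}$, the first term is at most $Ch^{0.6-1.5\sigma}\le Ch^{-0.975}$, which is also integrable.

On the set where $s\le h^{\sigma/2}\le2s$, we have $h^{0.6}=o(s)$, $G\asymp s$ and $X\asymp1$. There the first term is at most $-\kappa s^{-2}$. This set has measure comparable to $s^{2/\sigma}$. Therefore
$$F''(\lambda_0+s)\le C-\kappa s^{2/\sigma-2}\to-\infty\qquad(s\downarrow0).$$
So $f$ is singular, and Theorem 2.1 finishes the proof. ∎

The theorem applies to $g'=u^p$ on $J=(0,\infty)$ for every real $p>4$, because $\Gamma>0$ for $[a,1]$ when $a$ is small. Away from the threshold, a shorter argument shows that singular fluxes are dense among all fluxes with $\Gamma>0$.

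**Proposition 3.2.** *Let $f\in\mathcal F$ and $\Gamma(f)>0$. Let $\chi\in C_c^\infty(0,1)$ be nonnegative, nonzero, and supported close enough to $1$. Then $f+\theta\chi'$ is singular for all small real $\theta$, with at most one exception.*

*Proof.* By Lemma B.2, $D$ has a largest positive zero. Consider the path that runs from $\lambda_1+1$ toward this zero, circles it once, and returns. By Lemma B.1 there is $h_0$ such that, for $h\le h_0$ and all fluxes near $f$, $\log\zeta$ continues along the path. It gains $2\pi in$, where $n\ge1$ is the order of the zero.

If $\chi$ is supported above $\max\psi_{h_0}$, the waves with $h\ge h_0$ do not depend on $\theta$. Hence $F_\theta-F_{\theta'}$ continues along the path and gains
$$\pi in\int_0^{h_0}\big(I_\theta^{-1}-I_{\theta'}^{-1}\big)\,dh.$$
Here $I_\theta=2\int(P-2\theta\chi-h)_+^{1/2}du$ decreases in $\theta$, strictly so for small $h$. The gain is therefore nonzero when $\theta\ne\theta'$, and $F_\theta$ and $F_{\theta'}$ cannot both extend to $\mathbf C_+$. ∎

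For large powers the viscosity need not be small. The next result is proved in Appendix C.

**Theorem 3.3.** *Fix $\alpha,c>0$ and let $g'=u^p$. For all large $p$, the front with speed $c$ and $\phi_+=0$ has an eigenvalue $\lambda_p$ such that $\lambda_p/p^3$ tends to a positive limit.*

## 4. Fluxes with Only Stable Solitary Waves

The singularity in Section 3 lies at the unstable eigenvalue of the solitary wave. We now find singularities off the real axis, at points where two Floquet multipliers of a long periodic wave collide. No sign condition on $\Gamma(f)$ is needed.

**Theorem 4.1.** *Let $f_0\in\mathcal F$ and $\Gamma(f_0)=0$. Let $f\in\mathcal F$ be close enough to $f_0$, and let $n\ge4$ be an integer. Then there is $\chi\in C_c^{n-1}(0,1)$ with mean zero such that $f+\theta\chi$ is singular for all small real $\theta$, with at most one exception.*

*Proof.* **Step 0.** First take $f=f_0$. By Lemma B.2, $D=d_3\lambda^3(1+O(\lambda))$ with $d_3>0$, and $D>0$ on $(0,\infty)$. Lemma B.1, (2.5) and the Schwarz lemma give, on a small disc $|\lambda|\le\eta$,
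$$\tau(\lambda)=3+e^{\nu L}D(\lambda)+O(|\lambda|^2e^{L/2}).$$
Put $z=d_3e^L\lambda^3$, and let $h$ be small. In the sector $|\arg\lambda|\le2\pi/5$ we have $\operatorname{Re}\nu(-\lambda)\le1\le\operatorname{Re}\nu(\lambda)$. If $|z|$ exceeds a large constant, then $|\tau(\lambda)|\ge\kappa|z|$ and $|\tau(-\lambda)|\le C|z|$ in this sector. Thus (2.4) has a simple dominant root.

For bounded $z$, the polynomial (2.4) converges as $h\to0$ to
$$(\zeta-1)^3-z\,\zeta(\zeta+1),$$
whose discriminant is $z^2(z^2-108)$. As $z$ increases from $-\infty$ to $-6\sqrt3$, its dominant root stays negative and ends in the double root $-2-\sqrt3$.

By Hurwitz's theorem, the discriminant of (2.4) has a simple zero $\lambda=\beta(h)$ at which $z\to-6\sqrt3$ and $\arg\lambda\to\pi/3$. It has no other zero near this ray for $1\le|z|\le C$. The function $\beta$ is $C^1$ and tends to $0$ with $h$.

Choose a small regular value of $|\beta|$, and let $h_0$ be the first point where it is attained. Put $\beta_0=\beta(h_0)$. Then $|\beta(h)|<|\beta_0|$ for $h<h_0$, and
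$$\operatorname{Re}\big(\beta'(h_0)/\beta_0\big)>0. \tag{4.1}$$
Follow the real axis from $\lambda_1+1$ to $\eta$, then the circle $|\lambda|=\eta$ up to the argument of $\beta_0$, and then the radius to $\beta_0$. For every $h\le h_0$, $\zeta$ continues along this path as a simple eigenvalue. The only exception is $(\lambda,h)=(\beta_0,h_0)$, where it is double.

This description persists for all $f$ near $f_0$, with the same $h_0$ and a nearby $\beta_0$. For very small $h$ this follows from Lemma B.1, since $D\ne0$ on the path. Near the exceptional point it follows from (4.1), and elsewhere from compactness. Fix such an $f$.

**Step 1.** At $(\beta_0,h_0)$ the double eigenvalue $\zeta_*$ has a Jordan block, since otherwise the discriminant would have a multiple zero. Let $v$ be the Floquet solution, $v(y+L)=\zeta_*v(y)$. The functional $[\,\cdot\,,v]$ of (B.2) is the corresponding left eigenvector, so $[v,v]=0$. This says that
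$$2v'v''+\beta_0v^2=0\qquad\text{at }y=0\text{ and }y=L/2 .$$
If $v'$ vanished at both points, then so would $v$ and the function $Z$ in (B.1). Integrating the last identity of (B.1) over $(0,L/2)$ would give $Z\equiv0$, and hence $v\equiv0$.

Thus $v'\ne0$ at one of the two extrema of $\psi_{h_0}$. Move the origin there, and call the extreme value $u_0$. Choose $\chi$ with mean zero, supported on the side of $u_0$ away from the range of $\psi_{h_0}$. Let it equal $|u-u_0|^n$ near $u_0$ on that side and be smooth elsewhere. For $f+\theta\chi$, the waves with $h\ge h_0$ do not depend on $\theta$.

**Step 2.** Let $h=h_0-\epsilon$. The wave passes $u_0$ by an amount comparable to $\epsilon$, during an interval of length comparable to $\sqrt\epsilon$. So the perturbation changes $\psi_h$, $L$ and $I$ by $O(\epsilon^{n+1/2})$. On the other hand,
$$\int_{-L/2}^{L/2}\chi'(\psi_h)\,dy=(k_0+o(1))\epsilon^{n-1/2},\qquad k_0\ne0 .$$
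Let $N_0$ be the matrix of the map $(v,v',v'')\mapsto(0,0,v')$. By variation of constants, $\det(\zeta-M)$ changes by
$$\theta k_0\epsilon^{n-1/2}\big(\operatorname{tr}(\operatorname{adj}(\zeta-M)MN_0)+o(1)\big).$$

At the double root, the adjugate is a nonzero multiple of the product of the right and left eigenvectors. By (B.2), the trace is then a nonzero multiple of $v'(0)^2$. Consequently, for fixed small $\theta\ne\theta'$,
$$\beta_\theta(h)-\beta_{\theta'}(h)=(k_1+o(1))\epsilon^{n-1/2},\qquad k_1\ne0. \tag{4.2}$$

**Step 3.** The difference $F_\theta-F_{\theta'}$ involves only $h\le h_0$, so it continues along the path up to $\beta_0$. Near the exceptional point,
$$\frac{\log\zeta_\theta}{2I_\theta}=A_\theta+B_\theta\sqrt{\lambda-\beta_\theta(h)} .$$
Here $A_\theta$ and $B_\theta\ne0$ are holomorphic in $\lambda$, are continuous in $h$, and vary with $\theta$ by $O(\epsilon^{n-1/2})$.

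Put $\lambda=(1+s)\beta_0$ with $s>0$. By (4.1), $|\lambda-\beta_\theta(h)|\asymp s+\epsilon$. By (4.2), the $n$-th $\lambda$-derivative of the difference of the two integrands is
$$(k_2+o(1))\,\epsilon^{n-1/2}\big(\beta_0s+\beta'(h_0)\epsilon\big)^{-n-1/2},\qquad k_2\ne0,$$
as $s+\epsilon\to0$.

Fix $K$ large and $\epsilon_0$ small. The integrals over $\epsilon\le Ks$ and over $\epsilon\ge\epsilon_0$ stay bounded as $s\to0$. In between, the integrand equals $k_3/\epsilon$, with $k_3\ne0$, up to a relative error of at most $1/2$. So the $n$-th derivative of $F_\theta-F_{\theta'}$ is unbounded at $\beta_0\in\mathbf C_+$. At least one of the two fluxes is therefore singular. ∎

**Corollary 4.2.** *For every $k\ge3$ there are fluxes $g$, arbitrarily close to $u^5$ in $C^k$ and with $g''>0$ on an open interval $J\supset[0,1]$, that have the following properties. The solitary wave of every interval in $J$ is stable. The front of $[0,1]$ has at least $\kappa/\alpha$ unstable eigenvalues for all small $\alpha$.*

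*Proof.* Take $g=u^5+\delta u^2$ with $\delta>0$ small. For $0\le a<b$, the normalized first integral has the form
$$P=\sum_{j=3}^6A_j(u^2-u^j),\qquad A_j\ge0,\quad A_3>0 .$$
Since $(1-u^i)/i$ decreases in $i$, we have $P/|P'(1)|>u^2(1-u^4)/4$ on $(0,1)$. The right side belongs to the flux $u^5$ on $[0,1]$, for which $\Gamma=0$. So $\Gamma<0$ by (B.3).

The same holds in the limit $b-a\to0$. By compactness, $\Gamma<0$ persists for all subintervals of a slightly larger interval $J$, and under $C^3$-small changes of $g$. Now apply Theorem 4.1 with $f_0=3u^5-u$ and $n>k$, and then Theorem 2.1. ∎

## 5. Time-Periodic Fronts

A *time-periodic front* is a solution $U(x-ct,t)$ of (1.1) such that $U$ is periodic and nonconstant in its second variable and tends to $\phi_\pm$ at $\pm\infty$.

The results above give no information on the simplicity or transversality of eigenvalue crossings. Analyticity will show that the first crossing is isolated. A topological argument of the kind developed by Ize [10] then gives the bifurcation.

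**Theorem 5.1.** *Let $f\in\mathcal F$ be real analytic near $[0,1]$, and suppose that the front is unstable for some $\alpha_0$. Then there are $\alpha_*\in(\alpha_0,2\sqrt{f'(m)})$, $\omega_*>0$ and $\rho>0$, and a sequence of time-periodic fronts with the same speed and end states. Their viscosities tend to $\alpha_*$, they have periods tending to $2\pi/\omega_*$, and they converge to the front for $\alpha_*$ in the supremum norm with weight $e^{\rho|y|}$.*

*Proof.* **Step 0.** The perturbation solves
$$v_t=\mathcal A_\alpha v+N(v),\qquad N(v)=f(\phi+v_y)-f(\phi)-f'(\phi)v_y.$$
Let $H^j_\rho$ be the space of functions with $e^{\pm\rho y}v\in H^j$ for both signs. Restrict $\alpha$ to a large compact interval in $(0,\infty)$, and take $\rho$ small.

The Fourier multiplier $K(\lambda)=(\lambda+1-\partial^3-\alpha\partial^2)^{-1}$ maps $H^0_\rho$ isomorphically onto $H^3_\rho$ for $\operatorname{Re}\lambda>-1/4$. Its denominator has real part at least $\kappa(1+\xi^2)$ at frequency $\xi$. So its norm from $H^j_\rho$ to $H^{j+1}_\rho$ tends to $0$ as $|\lambda|\to\infty$, uniformly in $\alpha$ and in small $\rho\ge0$. On $H^3_\rho$ define
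$$T(\lambda,\alpha)=K(\lambda)(\lambda-\mathcal A_\alpha)=\mathrm{Id}-K(\lambda)\big(1+f'(\phi)\partial\big).$$
This operator is invertible for large $|\lambda|$.

For the remaining $\lambda$ near $\overline{\mathbf C}_+$, exactly one characteristic root at $-\infty$ has real part greater than $\rho$. Exactly one at $+\infty$ has real part greater than $-\rho$, and no root lies on either dividing line. Hence $T$ is Fredholm of index zero, with kernel of dimension at most one. For $\lambda\in\mathbf C_+$, the kernel is nontrivial exactly at the zeros of $D_\alpha$. At $\lambda=0$ the only candidate is $v=\phi$, which does not decay at $+\infty$. So $0$ is never an eigenvalue.

The linearization of (2.1), from $H^{j+2}$ to $H^j$, has index one and kernel spanned by $\phi'$. It is therefore onto. By the implicit function theorem, $\phi$ and hence $T$ depend analytically on $\alpha$. Near each eigenvalue, Lyapunov–Schmidt reduction gives a holomorphic function $\Delta(\lambda,\alpha)$, not identically zero in $\lambda$, whose zeros are the eigenvalues.

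**Step 1.** For $\alpha\ge2\sqrt{f'(m)}$ we have $\phi'\ge0$, and an eigenfunction satisfies
$$\operatorname{Re}\lambda\int|v|^2=-\alpha\int|v'|^2-\tfrac12\int f''(\phi)\phi'|v|^2<0 .$$
Let $\alpha_*$ be the supremum of the viscosities at which the front is unstable. Instability is an open condition, so the front for $\alpha_*$ is not unstable. Along some sequence $\alpha_n\uparrow\alpha_*$, unstable eigenvalues therefore converge to an eigenvalue $i\omega_*$ with $\omega_*>0$.

Let $\mathcal Z$ be the set of $\alpha$ for which there is a purely imaginary eigenvalue. We claim that $\mathcal Z$ has no accumulation point in $[\alpha_*,\infty)$. Suppose it has one, and let $\alpha'$ be the largest.

Near some $(i\omega,\alpha')$, an irreducible factor $w(\lambda,\alpha)$ of the Weierstrass polynomial of $\Delta$ has imaginary roots for infinitely many real $\alpha\to\alpha'$. These are also roots of $\overline{w(-\bar\lambda,\bar\alpha)}$. The resultant of the two polynomials vanishes identically, so by irreducibility they agree up to sign. Thus for real $\alpha$ the roots of $w$ are symmetric about the imaginary axis.

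For $\alpha>\alpha'$ none of these roots lies in $\mathbf C_+$, so all are imaginary. Then $\mathcal Z$ contains an interval to the right of $\alpha'$, contradicting the choice of $\alpha'$. In particular, $\alpha_*$ is isolated in $\mathcal Z$.

**Step 2.** We seek a real solution $v=\sum_kv_ke^{ik\omega t}$ with $\sum_k\|v_k\|_{H^3_\rho}<\infty$. The equations are
$$T(ik\omega,\alpha)v_k=K(ik\omega)N(v)_k .$$
The corresponding space built on $H^2_\rho$ is a Banach algebra, so the right side is analytic in $v$ and of quadratic order. The operators on the left are continuous in $(\omega,\alpha)$, uniformly in $k$, and tend to the identity as $|k|\to\infty$.

Let $\mathcal K$ be the finite set of $k\ge1$ for which $ik\omega_*$ is an eigenvalue at $\alpha_*$. Lyapunov–Schmidt reduction leaves the equations
$$\Delta_k(ik\omega,\alpha)z_k+r_k(z,\omega,\alpha)=0,\qquad k\in\mathcal K, \tag{5.1}$$
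for $z\in\mathbf C^{\mathcal K}$. The remainder is continuous and $O(|z|^2)$. It is equivariant under the time shifts $z_k\mapsto e^{ik\vartheta}z_k$.

Let $\mathcal R$ be the rectangle $|\omega-\omega_*|\le\delta$, $|\alpha-\alpha_*|\le\alpha_*-\alpha_n$, with $\delta$ small and then $n$ large. Up to a nonvanishing factor, $\Delta_k$ is a product of terms $ik\omega-\lambda_j(\alpha)$ with continuous $\lambda_j$. By Step 1, no such term vanishes on $\partial\mathcal R$. For one orientation of $\partial\mathcal R$, each term has winding number $1$ if $\lambda_j(\alpha_n)\in\mathbf C_+$, and $0$ otherwise. So $\Delta_k$ has winding number $w_k\ge0$, and $w_1>0$.

**Step 3.** Substitute $z_k=\epsilon\xi_k^k$, with $\xi$ in the unit sphere of $\mathbf C^{\mathcal K}$, and divide (5.1) by $\epsilon$. By equivariance, the left side is a section of the bundle $\bigoplus_{k\in\mathcal K}\mathcal O(k)$ over $\mathbf P(\mathbf C^{\mathcal K})\times\mathcal R$. The real rank of this bundle equals the dimension of the base.

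Choose a complex coordinate $\gamma$ on $\mathcal R$ with the orientation above, and distinct interior points $\gamma_k$. For small $\epsilon$, the section is homotopic without zeros on the boundary to $(\Delta_k\xi_k^k)_k$, and then to
$$\big((\gamma-\gamma_k)^{w_k}\xi_k^k\big)_{k\in\mathcal K}.$$
The last section is holomorphic. Its zeros are the points $([e_k],\gamma_k)$ with $w_k>0$, where $e_k$ is a coordinate vector. They are isolated, so they have positive index. The relative Euler number is therefore positive, and the original section has a zero.

Thus (5.1) has a solution with $|z|\asymp\epsilon$ and $(\omega,\alpha)\in\mathcal R$. The function $\phi+v_y$ is a time-periodic front. Letting $\mathcal R$ shrink and $\epsilon\to0$ completes the proof. ∎

**Corollary 5.2.** *For every real $p>4$ and every $\alpha>0$, the equation $u_t+u_{xxx}+u^pu_x=\alpha u_{xx}$ has positive time-periodic fronts. For all large integers $p$, it also has time-periodic fronts with $\phi_+=0$. Moreover, time-periodic fronts occur for a polynomial flux on an interval where $g''>0$ and all solitary waves are stable.*

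*Proof.* For the first two statements, combine Theorem 5.1 with Theorems 3.1 and 3.3. The scaling $u\mapsto k^{2/p}u(kx,k^3t)$ changes the viscosity to any prescribed value. For the last statement, fix a small $\alpha$ in Corollary 4.2 and approximate $g$ in $C^3$ by a polynomial. The Evans function depends continuously on the flux, so the front stays unstable and Theorem 5.1 applies. ∎

## Appendix A: Fronts with Small Viscosity

**Lemma A.1.** *Let $f\in\mathcal F$. For small $\alpha$,*
$$\phi\le Ce^{\kappa y}\quad(y\le0),\qquad|\phi-m|\le Ce^{-\kappa\alpha y}\quad(y\ge0). \tag{A.1}$$
*Also $h(Y/\alpha)\to\bar h(Y)$ locally uniformly for $Y\ge0$, where $\int_0^{\bar h(Y)}L\,dh/(2I)=Y$.*

*Proof.* Where $\phi\le m/2$, convexity gives $\phi''+\alpha\phi'\ge k\phi$ for some $k>0$. The resulting Riccati inequality shows that $\phi'/\phi\ge\kappa$ for $y\le0$. This gives the first estimate, and $h(0)\asymp\alpha$.

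We have $\phi\ge\sqrt h$, since $P(u)\le u^2$. Comparison with $e^{\pm\kappa y}$ shows that an interval on which $\phi\le m/2$ has length at most $C|\log h|$, where $h$ is small and taken at the left endpoint. While $h$ is small, intervals on which $\phi\ge m/2$ have bounded length, because the orbit is close to that of $\psi_0$. Each passage through $m/2$ increases $h$ by at least $\kappa\alpha$. So $h$ reaches a small level $\delta$ within distance
$$C\sum_{1\le j\le\delta/(\kappa\alpha)}|\log(\kappa j\alpha)|\le C\delta|\log\delta|/\alpha .$$

The functions $h(Y/\alpha)$ are uniformly Lipschitz. By the last estimate, every limit $\bar h$ is positive for $Y>0$, and $\bar h(0)=0$. When $h$ lies in a compact subset of $(0,h_1)$, one revolution takes $L+o(1)$ and increases $h$ by $2\alpha(I+o(1))$. Hence $\bar h'=2I/L$. This determines $\bar h$, and $\bar h\to h_1$ as $Y\to\infty$.

Once $h$ is near $h_1$, the function $H=h_1-h+\alpha(\phi-m)\phi'$ is comparable to $(\phi-m)^2+\phi'^2$ and satisfies $H'\le-\kappa\alpha H$. This gives the second estimate. ∎

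## Appendix B: Linearization about Solitary and Periodic Waves

The first lemma is a quantitative form of the long wavelength limit studied in [9].

**Lemma B.1.** *As $h\to0$, we have $h\asymp e^{-L}$ and*
$$e^{-\nu L}M(\lambda,h)=M_0(\lambda)+O(h^{0.6}),$$
*where $M_0$ has rank at most one and trace $D$. This holds locally uniformly for $f\in\mathcal F$ and $\lambda$ near $\overline{\mathbf C}_+$. In particular, where $D\ne0$, there is a simple dominant eigenvalue $e^{\nu L}(D+O(h^{0.6}))$.*

*Proof.* On the part of $[0,L/2]$ where $\psi_h\le m/2$, write $\sqrt{P(\psi_h)}=\sqrt h\cosh s$ with $s\ge0$. Then $dy=-(1+O(\psi_h))\,ds$, so $L/2-y=s+O(\psi_h)$. It follows that $h\asymp e^{-L}$ and
$$\psi_h=\sqrt h\cosh(L/2-y)+O(e^{-2y})\qquad(0\le y\le L/2).$$
Similarly, $\psi_0=Ae^{-y}+O(e^{-2y})$ with $A>0$.

The difference $w=\psi_h-\psi_0$ solves $w''=(1+O(e^{-y}))w$ with $w(0)=O(h)$ and $w'(0)=0$. Hence $w=O(e^{y-L})$. Comparing the two estimates at $y=L/3$ gives $\frac12\sqrt h\,e^{L/2}=A+O(e^{-L/3})$.

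Use the bound on $w$ in $[0,L/3]$, the displayed formula in $[L/3,L/2]$, and symmetry. With $q_0=f'(\psi_0)+1$, we obtain
$$f'(\psi_h)+1=q_0(y)+q_0(y-L)+O(e^{-2L/3})\qquad(0\le y\le L).$$

Write (2.3) for $h=0$ as $\theta'=(A_0+B(y))\theta$, where $\theta=e^{-\nu y}(v,v',v'')^T$ and $B=O(e^{-|y|})$. On $\overline{\mathbf C}_+$ we have $\operatorname{Re}\nu\ge1$, while the other characteristic roots have real part at most $0$. Thus $e^{A_0y}$ converges, with error $O(e^{-0.9y})$, to a projection onto $r_0=(1,\nu,\nu^2)^T$.

It follows that every solution satisfies $\theta(y)=ar_0+O(e^{-0.9y})$ for $y\ge0$, where $a=l\theta(0)$ for a fixed row vector $l$. The solution defining $D$ satisfies $r(y)=r_0+O(e^y)$ for $y\le0$, and $l\,r(0)=D$.

The function $\theta(y)+a(r(y-L)-r_0)$ solves the periodic system on $[0,L]$ up to the residual
$$-B(y-L)\big(\theta(y)-ar_0\big)-aB(y)\big(r(y-L)-r_0\big)+O(e^{-2L/3})=O(e^{-2L/3}).$$
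The forward propagators on $[0,L]$ are uniformly bounded. Hence $e^{-\nu L}M=r(0)\,l+O(Le^{-2L/3})$. ∎

Now let $\psi$ be any of the waves $\psi_h$ with $0\le h<h_1$, and let $v$ solve (2.3) with $\lambda\ne0$. Put $Z=(\psi'v''-\psi''v')/\lambda$. Differentiation gives
$$Z'=\psi'v,\qquad\Big(\frac{v'}{\psi'}\Big)'=\frac{\lambda Z}{\psi'^2},\qquad\Big(2\operatorname{Re}\frac{\bar Zv'}{\psi'}-|v|^2\Big)'=2\operatorname{Re}\lambda\,\frac{|Z|^2}{\psi'^2}. \tag{B.1}$$
If $w$ is another solution and $\check v(y)=v(-y)$, then
$$[w,v]=w'\check v''-w''\check v'+\lambda w\check v \tag{B.2}$$
is independent of $y$.

We use Hadamard finite parts, denoted f.p. At an extremum $y_0$ of $\psi$, omit $|y-y_0|<\epsilon$ from the integral, discard the multiple of $1/\epsilon$, and let $\epsilon\to0$. This agrees with the usual finite part in the variable $u=\psi(y)$. If $w$ is even about $y_0$, the expansion of $w/\psi'$ has no constant term. Boundary terms of this form therefore drop out in an integration by parts.

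The first assertion of the next lemma is the criterion of [13]. We include a proof because it also gives the second.

**Lemma B.2.** *We have $D=\lambda^2d(\lambda)$ with $d$ holomorphic, and $d(0)$ has the sign of $-\Gamma(f)$. If $\Gamma(f)=0$, then $d'(0)>0$ and $d>0$ on $(0,\infty)$. Moreover,*
$$\Gamma(f)=\mathrm{f.p.}\int_0^1u^4P^{-3/2}\,du. \tag{B.3}$$

*Proof.* Let $\psi=\psi_0$. Its derivative $w$ with respect to the speed is even and solves $w''+f'(\psi)w=\psi$. Hence $(w/\psi')'=\psi^2/(2\psi'^2)$, and
$$\mathrm{f.p.}\int_{-\infty}^0\frac{\psi^4}{\psi'^2}\,dy=-4\int_{-\infty}^0\psi w\,dy=\Gamma .$$
This is (B.3).

Let $\lambda>0$ and $v\sim e^{\nu y}$ at $-\infty$. Evaluating $[v,v]$ at $+\infty$ and at $0$ gives
$$\nu(3\nu^2-1)D=(2v'v''+\lambda v^2)(0).$$
Since $\psi''/\psi'=1/y+O(y)$, the right side is minus the constant term of $\lambda(2Zv'/\psi'-v^2)$ at $0$. By (B.1),
$$\nu(3\nu^2-1)D=-2\lambda^2\,\mathrm{f.p.}\int_0^1Z^2P^{-3/2}\,du, \tag{B.4}$$
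where $Z$ is regarded as a function of $u=\psi(y)$ for $y<0$. As $\lambda\to0$, $Z$ tends to a positive multiple of $u^2$. This proves the first assertion.

By (B.1), $Z_{uuu}=\lambda P^{-3/2}Z$. The functions $Z,Z_u,Z_{uu}$ tend to $0$ at $u=0$ and are positive nearby, so they stay positive. Since $(uZ_u-2Z)_{uu}=uZ_{uuu}>0$, the ratio $r=Z/u^2$ is strictly increasing. The same identity gives $r_u\ge\kappa\lambda$ on $[1/2,1]$ for small $\lambda$.

If $\Gamma=0$, the finite part in (B.4) equals
$$-\int_0^1\big(r(1)^2-r(u)^2\big)u^4P^{-3/2}\,du.$$
This is negative for all $\lambda>0$, and at most $-\kappa\lambda$ for small $\lambda$. ∎

The last lemma excludes real co-periodic instabilities. General index formulas for this question are given in [3].

**Lemma B.3.** *Suppose that, for $f_0\in\mathcal F$, no interval in $(0,1)$ has an unstable solitary wave. Let $\delta>0$. Then $\tau(\lambda,h)>\tau(-\lambda,h)$ for all $f$ near $f_0$, all $h\in[\delta,h_1]$ and all $\lambda>0$.*

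*Proof.* The case $h=h_1$ has constant coefficients and is immediate. For $h<h_1$, let $[u_-,u_+]$ be the range of $\psi=\psi_h$. Put $s=(u-u_-)/(u_+-u_-)$ and write
$$P(u)-h=(u-u_-)(u_+-u)R(s).$$
The function $R$ is positive. It is strictly increasing, because it is minus a second divided difference of $P$ and $P'''<0$.

For even periodic $w$, let $\langle w\rangle=\mathrm{f.p.}\int_0^{L/2}w/\psi'^2\,dy$. Define
$$c_j=\langle s^j(1-s)^{4-j}\rangle=(u_+-u_-)^{-2}\,\mathrm{f.p.}\int_0^1s^{j-3/2}(1-s)^{5/2-j}R^{-3/2}\,ds .$$
Then $c_1,c_2,c_3$ are ordinary positive integrals, with $c_2^2\le c_1c_3$. An integration by parts gives $c_0<0$.

We claim that $c_4<0$. It has the sign of
$$\mathrm{f.p.}\int_0^1s^{5/2}(1-s)^{-3/2}\big(R(1)/R(s)\big)^{3/2}\,ds. \tag{B.5}$$
Replacing $R$ by $R-R(0)$ strictly increases (B.5). This replacement changes $P-h$ by a quadratic polynomial and creates a double zero at $u_-$, so it gives the first integral of the solitary wave of $[u_-,u_+]$. By (B.3) and the hypothesis, (B.5) is negative for $f_0$.

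The quantity (B.5) is continuous in $(f,h)$ up to $h=h_1$. There it equals the beta function value $B(7/2,-1/2)<0$. The claim follows by compactness.

Consider $Q=A_1s^2+A_0(1-s)^2+Bs(1-s)$. For given $A_0$ and $A_1$, the minimum of $\langle Q^2\rangle$ over $B$ is
$$A_1^2c_4+A_0^2c_0+2A_0A_1c_2-\frac{(A_1c_3+A_0c_1)^2}{c_2}\le0. \tag{B.6}$$

Suppose now that (2.3) has a nonzero real $L$-periodic solution for some $\lambda>0$. Let $v_e$ and $v_o$ be its even and odd parts, and let $\mathcal H=-\partial^2-f'(\psi)$. Then $\mathcal Hv_o'=-\lambda v_e$ and $\mathcal Hv_e'=-\lambda v_o$.

On odd periodic functions $\mathcal H\ge0$, since $\psi'$ is a null function of one sign on $(0,L/2)$. For $w=v_o'$ it follows that
$$(\mathcal Hw,w)=-(\mathcal Hv_e',v_e')<0;$$
equality would force $v_o=v_e=0$. Also $\int w=0$ and $\int w\psi=-\int v_o\psi'=0$ over a period.

Put $W=\psi'w'-\psi''w$. Then $(w/\psi')'=W/\psi'^2$ and $W'=-\psi'\mathcal Hw$. Integration by parts gives
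$$\langle W\psi^j\rangle=0\quad(j=0,1,2),\qquad\langle W^2\rangle=\tfrac12(\mathcal Hw,w)<0 .$$
Choose $Q$ as in (B.6), with the same values as $W$ at $0$ and $L/2$. Then $\langle(W-Q)^2\rangle$ is an ordinary integral, and
$$0\le\langle(W-Q)^2\rangle=\langle W^2\rangle+\langle Q^2\rangle<0 .$$
This contradiction shows that $\tau(\lambda)\ne\tau(-\lambda)$ for all $\lambda>0$.

It remains to find the sign. For large $\lambda$, the energy identity excludes multipliers on the unit circle, even if $f'(\psi)$ is multiplied by a number in $[0,1]$. So exactly one multiplier lies outside the circle, as for $v'''=\lambda v$. Then (2.4) is negative at $\zeta=1$, which is the required inequality. ∎

## Appendix C: Large Powers

*Proof of Theorem 3.3.* After scaling, $f=u^{p+1}-u$ and $\alpha$ is fixed. In the variables $z=py$ and $\Lambda=\lambda/p^3$, equation (2.2) becomes
$$v'''+\frac\alpha pv''+\Big(\frac{p+1}pQ-\frac1{p^2}\Big)v'=\Lambda v,\qquad Q=\frac{\phi^p}p. \tag{C.1}$$

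**Step 0.** Let $w=d\phi/dy$. Since $h=\phi^2-\frac2{p+2}\phi^{p+2}-w^2>0$, the function $Q$ is bounded and $|w|\le\phi\le1+o(1)$. Also
$$Q_z=Qw/\phi,\qquad w_z=-Q\phi+O(1/p).$$
As $p\to\infty$, every sequence of translates of $Q$ therefore has a locally uniformly convergent subsequence. The limit is either $0$ or a translate of
$$Q_s=\tfrac12s^2\operatorname{sech}^2(sz/2),\qquad s^2=1-\lim h .$$
In the second case $\phi\to1$, and the limit is centered at a maximum of $\phi$.

Put $z=0$ at the first maximum. Before it, $w/\phi\to s_1$ as long as $\phi$ stays away from $1$, where $s_1>0$ and $s_1^2+\alpha s_1=1$. Since $dh/d\phi=2\alpha w$ is bounded, the limit at $z=0$ is $Q_{s_1}$.

After this maximum, $w$ falls below $-s_1/2$. Since $w_y\le C$, the quantity $h$ gains a fixed amount before $w$ returns to $0$. So every limit along translations with $|z|\to\infty$ has $0\le s\le s_2$, for some $s_2<s_1$.

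**Step 1.** We show that $\mathcal B_s=\partial^3+Q_s\partial$ has a positive eigenvalue for $s>0$. The eigenvalues scale like $s^3$, so take $s=2$. Let $\Lambda=\nu^3$ with $\nu>0$, and let $v\sim e^{\nu z}/\nu$ at $-\infty$. As in Lemma B.2, the Evans function has the sign of $(2v'v''+\nu^3v^2)(0)$. It is positive for large $\nu$.

For small $\nu$, use the integral equation
$$v(z)=\frac{e^{\nu z}}\nu-\int_{-\infty}^zk(z-z')Q_2(z')v'(z')\,dz',$$
where $k'''=\nu^3k$, $k(0)=k'(0)=0$ and $k''(0)=1$. We have $0\le k^{(j)}(z)\le z^{2-j}e^{\nu z}$ for $z\ge0$ and $j\le2$. Consequently, on $z\le0$,
$$v=e^{\nu z}\big(\nu^{-1}+O(1)\big),\qquad e^{-\nu z}v'\to w_0=-\tanh z,\qquad v''(0)\to-1 .$$
Integrating $(w_0v''-w_0'v')'=\nu^3w_0v$ gives $v'(0)=\nu+O(\nu^2)$. Hence $(2v'v''+\nu^3v^2)(0)=-\nu+o(\nu)<0$, and there is a positive eigenvalue.

**Step 2.** The eigenvalues of $\mathcal B_{s_1}$ are discrete in $\mathbf C_+$ and have bounded real part. Let $\Lambda_1$ be the largest positive one. By scaling, a small closed disc about $\Lambda_1$ contains no other eigenvalue of $\mathcal B_{s_1}$, and none of $\mathcal B_s$ for $s\le s_2$.

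Suppose that (C.1) has no eigenvalue in this disc along a sequence $p\to\infty$. Then its resolvent on $L^\infty$ is holomorphic there. It is uniformly bounded on the boundary circle. Otherwise we could normalize approximate null functions, translate them to points where their modulus is at least $1/2$, and pass to the limit. This would give a nonzero bounded solution of $\mathcal B_sv=\Lambda v$, with $\Lambda$ on the circle and $s=s_1$ or $s\le s_2$, which is impossible.

By the maximum principle, the resolvent is uniformly bounded at $\Lambda_1$. But the eigenfunction of $\mathcal B_{s_1}$ solves (C.1) at $\Lambda_1$ with an error that tends uniformly to zero. This is a contradiction. Since the disc can be taken arbitrarily small, the theorem follows. ∎

## References

1. B. Barker, J. C. Bronski, V. M. Hur, Z. Yang, *Asymptotic stability of sharp fronts: analysis and rigorous computation*, arXiv:2112.04700.
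2. J. L. Bona, P. E. Souganidis, W. A. Strauss, *Stability and instability of solitary waves of Korteweg–de Vries type*, Proc. Roy. Soc. London A 411 (1987).
3. J. C. Bronski, M. A. Johnson, T. Kapitula, *An index theorem for the stability of periodic travelling waves of Korteweg–de Vries type*, Proc. Roy. Soc. Edinburgh A 141 (2011).
4. G. Chen, N. Eun, M.-J. Kang, Y. Shen, *Uniform stability of oscillatory shocks for KdV-Burgers equation*, arXiv:2602.22652.
5. J.-M. Chomaz, P. Huerre, L. G. Redekopp, *A frequency selection criterion in spatially developing flows*, Stud. Appl. Math. 84 (1991).
6. Y. Du, T. Yan, Y. Zeng, S. Zhu, *$L^2$-contraction and asymptotic stability of monotone shock waves for cubic and quartic KdV-Burgers equations*, arXiv:2611.00595.
7. H. Engler, *Asymptotic stability of traveling wave solutions for perturbations with algebraic decay*, J. Differential Equations 185 (2002).
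8. R. A. Gardner, *Instability of oscillatory shock profile solutions of the generalized Burgers-KdV equation*, Physica D 90 (1996).
9. R. A. Gardner, *Spectral analysis of long wavelength periodic waves and applications*, J. Reine Angew. Math. 491 (1997).
10. J. Ize, *Obstruction theory and multiparameter Hopf bifurcation*, Trans. Amer. Math. Soc. 289 (1985).
11. R. L. Pego, *Remarks on the stability of shock profiles for conservation laws with dissipation*, Trans. Amer. Math. Soc. 291 (1985).
12. R. L. Pego, P. Smereka, M. I. Weinstein, *Oscillatory instability of traveling waves for a KdV-Burgers equation*, Physica D 67 (1993).
13. R. L. Pego, M. I. Weinstein, *Eigenvalues, and instabilities of solitary waves*, Phil. Trans. Roy. Soc. London A 340 (1992).
14. B. Sandstede, *Stability of travelling waves*, Handbook of Dynamical Systems, vol. 2, North-Holland, 2002.
15. B. Sandstede, A. Scheel, *Hopf bifurcation from viscous shock waves*, SIAM J. Math. Anal. 39 (2008).
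16. B. Texier, K. Zumbrun, *Galloping instability of viscous shock waves*, Physica D 237 (2008).
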